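\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,paralist,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{\bf Smallest spanners of random temporal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spanner of a temporal graph is a subgraph in which the same ordered pairs of vertices are joined by increasing paths. We determine the size of the smallest spanner of the randomly ordered Erd\H{o}s--R\'enyi graph with $p=c\log n/n$, for every $c\neq2$. For $c<2$, almost no edge can be removed. For $2<c<4$, the smallest spanner has $2n+n^{2-c/2+o(1)}$ edges. A spanner with the minimum possible number $2n-4$ of edges appears when $np=4\log n-4\log\log\log n+O_p(1)$. This proves the conjecture of Casteigts, Raskin, Renken and Zamaraev that $4\log n/n$ is the sharp threshold for optimal spanners. The lower bounds rest on a deterministic stability theorem for the classical gossip problem.
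\end{abstract}

\section{Introduction}

\subsection{Motivation and model}

In a \emph{temporal graph}, the edges of a finite simple graph carry distinct real \emph{labels}, which record when they can be used. A path is \emph{increasing} if its labels increase, and $u$ \emph{reaches} $v$ if $u=v$ or there is an increasing path (equivalently, an increasing walk) from $u$ to $v$. The graph is \emph{temporally connected} if every vertex reaches every other. A \emph{spanner} of $G$ is a spanning subgraph with the same reachability relation as $G$, and $\spn(G)$ denotes the smallest number of edges in a spanner.

Smallest spanners are the temporal counterpart of spanning forests, but their size varies greatly. By the gossip theorem \cite{BS72,HMS72}, a temporally connected graph on $n\ge4$ vertices has at least $2n-4$ edges, and a temporally connected spanner of this size is called \emph{optimal}. Kempe, Kleinberg and Kumar \cite{KKK02} raised the question of how large $\spn(G)$ can be, and Axiotis and Fotakis \cite{AF16} showed that it can be of order $n^2$. For complete graphs, the bound $O(n\log n)$ of Casteigts, Peters and Schoeters \cite{CPS} was recently improved to $O(n)$ by Balig\'acs \cite{Bal26}.

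We study $\spn(G)$ for the \emph{random simple temporal graph}. Give each pair $e$ of vertices in $V=[n]$ an independent label $U_e$, uniform on $[0,n]$. For an interval $J$, let $G_J$ consist of the pairs with labels in $J$, and write $G_T=G_{[0,T]}$. Thus $G_T$ is the Erd\H{o}s--R\'enyi graph with $p=T/n$, with its edges in uniformly random order.

Casteigts, Raskin, Renken and Zamaraev \cite{CRRZ} proved that a typical pair becomes connected at $T\sim\log n$, that a typical vertex reaches all others at $T\sim2\log n$, and that $G_T$ becomes temporally connected at $T\sim3\log n$. The lengths of increasing paths were determined by Angel, Ferber, Sudakov and Tassion \cite{AFST} and by Broutin, Kam\v{c}ev and Lugosi \cite{BKL}. Temporal components are studied in \cite{Bec,ADL}, and inhomogeneous models in \cite{BLP,BC}.

Spanners were a principal motivation for \cite{CRRZ}. It is shown there that a spanner with $(2+o(1))n$ edges exists at $T=(3+o(1))\log n$, and that an optimal spanner exists at $T=(4+o(1))\log n$. This places the threshold for optimal spanners between $3\log n$ and $4\log n$, and \cite[Conjecture 2]{CRRZ} asserts that the upper value is correct. The difficulty is that a lower bound has to exclude all small spanners, whatever their shape.

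\subsection{Main results}

Our first theorem describes three phases. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$, and $O_p(1)$ denotes a tight sequence of random variables.

\begin{theorem}[{\sc Smallest spanners}]\label{thm:main}
Let $T=c\log n$ for a constant $c>0$. With high probability,
\begin{compactenum}[(i)]
\item if $c<2$, then $\spn(G_T)=(1-o(1))|E(G_T)|=(c/2+o(1))\,n\log n$;
\item if $2<c<4$, then $\spn(G_T)=2n+n^{2-c/2+o(1)}$;
\item if $c\ge4$, then $\spn(G_T)=2n-4$.
\end{compactenum}
\end{theorem}

In particular, the graph can be sparsified well before it is temporally connected. On the other hand, for $1<c<2$ almost all pairs are connected and yet almost every edge is needed. Theorem~\ref{thm:main} follows from the next two results, which are more precise. Throughout the paper we write
\[
\Lambda=n^2e^{-T/2}.
\]

\begin{theorem}[{\sc Sparsification}]\label{thm:size}
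Each of the following holds with high probability.
\begin{compactenum}[(i)]
\item If $1\le T\le2\log n-5\log\log n$, then all but $o(|E(G_T)|)$ edges of $G_T$ belong to every spanner.
\item If $2\log n+30\log\log n\le T\le4\log n-30\log\log n$, then
\[
\Lambda\log^{-10}n\le\spn(G_T)-2n\le\Lambda\log^{10}n.
\]
\item If $\tau$ is the first time at which the graph is temporally connected, then
\[
\sqrt n\,\log^{-11}n\le\spn(G_\tau)-2n\le\sqrt n\,\log^{13}n.
\]
\end{compactenum}
\end{theorem}

We have not optimised the powers of $\log n$. For $k\ge0$, let $\tau_k$ be the first time $T$ at which $G_T$ has a temporally connected spanning subgraph with at most $2n-4+k$ edges.

\begin{theorem}[{\sc Optimal spanners}]\label{thm:optimal}
We have
\[
\tau_0=4\log n-4\log\log\log n+O_p(1).
\]
Moreover, if $1\le k=k(n)\le\log n/(30\log\log n)$, then
\[
\tau_k=4\log n-4\log\log n+O_p(1).
\]
\end{theorem}

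The first statement proves \cite[Conjecture 2]{CRRZ}. The second shows that the excess over $2n-4$ falls from order $\log n/\log\log n$ to $1$ in bounded time. Removing the last superfluous edge then takes a further time of about $4\log\log n$.

\subsection{The gossip problem}

A temporally connected graph may be read as a schedule of telephone calls after which everybody knows everybody's secret. Schedules with exactly $2n-4$ calls contain a four-cycle, by theorems of Bumby \cite{Bum81} and Kleitman and Shearer \cite{KS80}, and their structure was analysed by Labahn \cite{Lab95}. Czumaj, G\k{a}sieniec and Pelc \cite{CGP98} proved trade-offs between the numbers of calls and of rounds. We need a structural statement that tolerates polynomially many additional calls, as well as some pairs that fail to communicate.

A \emph{chain} is a sequence of edges with increasing labels in which consecutive edges share a vertex. The \emph{depth} of a temporal graph is the largest number of edges in a chain. It bounds both the maximum degree and the length of every increasing path. Given a time $t$, let $A_w$ be the set of vertices that reach $w$ using labels smaller than $t$, and let $B_w$ be the set of vertices that $w$ reaches using labels larger than $t$. A set $W$ is a \emph{bottleneck at time $t$} if, whenever $u$ reaches $v$, we have $(u,v)\in A_w\times B_w$ for some $w\in W$.

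\begin{theorem}[{\sc Bottlenecks}]\label{thm:bottleneck}
Let $n\ge2$, $D\ge1$, and let $k\ge\log_2n$ be an integer. Let $H$ be a temporal graph with $n$ vertices, at most $2n+k$ edges and depth at most $D$. If $u$ reaches $v$ for all but at most $k$ ordered pairs $(u,v)$, then at some time $H$ has a bottleneck of size $O(kD^2)$. The implied constant is absolute.
\end{theorem}

\subsection{Techniques and plan of the paper}

Section~\ref{sec:tools} collects estimates on reachable sets and proves Theorem~\ref{thm:size}~(i). As in \cite{CRRZ,BKL}, we compare these sets with a birth process, which is the one used by Janson \cite{Jan99} for first-passage percolation. Vertices that remain isolated for a long time play a central role, as they do in \cite{CRRZ,BKL}.

Section~\ref{sec:bottleneck} is deterministic. We first show that $H$ is close to a forest that collects information, followed by a forest that spreads it. Reachability then becomes a cover of $V\times V$ by rectangles whose sides come from two laminar families. We treat this cover as an unsatisfiable formula and bound its size by means of Tarsi's lemma \cite{AL86}.

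Section~\ref{sec:lower} explains the quantity $\Lambda$. For a given time $t$, about $ne^{-t/2}$ vertices have no edge before $t/2$, and about $ne^{-(T-t)/2}$ have none after $(T+t)/2$. These form about $\Lambda$ pairs, and one vertex at time $t$ serves only polylogarithmically many of them. Hence every bottleneck is large.

The matching construction is in Section~\ref{sec:upper}. Like that of \cite{CRRZ}, it starts from two trees with a common root. The pairs missed by the trees are too numerous to be joined one by one, so we route them through subtrees and through random hubs. Theorem~\ref{thm:optimal} is proved in Section~\ref{sec:optimal}. Its second-order terms arise from choosing the best of polylogarithmically many four-cycles, or the best of polynomially many edges.

\section{First moment bounds and the exploration process}\label{sec:tools}

In all probabilistic arguments, $n$ is large, $T\le5\log n$ and $D=100\log n$. Replacing each label $x$ by $T-x$ preserves the law of $G_T$, so every statement has a time-reversed version.

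Given an interval $J\subseteq[0,T]$, the \emph{outer edges} are the labelled edges of $G_T$ that are not in $G_J$. Conditionally on the outer edges, the other pairs receive labels in $J$ independently, with constant density $1/(n-T+|J|)$.

\subsection{First moment bounds}

The expected number of chains of $\ell$ edges in $G_T$ is at most $n^2(2n)^{\ell-1}(T/n)^\ell/\ell!\le n(2eT/\ell)^\ell$. Hence the event $\cE$ that $G_{5\log n}$ has depth at most $D$ satisfies
\begin{equation}\label{eq:depth}
\PROB(\cE)\ge1-n^{-99}.
\end{equation}
Given the outer edges, the expected number of increasing paths from $u$ to $v\ne u$ with labels in a fixed subinterval of $J$ of length $s$ is at most
\begin{equation}\label{eq:paths}
\sum_{\ell\ge1}\frac{n^{\ell-1}}{\ell!}\Big(\frac{s}{n-T}\Big)^\ell\le\frac{2e^s}{n}.
\end{equation}
When we count tuples of edge-disjoint paths, these bounds multiply.

Finally, let $s_*=\log n-2\log\log n$, and let $X$ be the set of isolated vertices of $G_J$, where $|J|=s\le s_*$. Then $|X|$ has mean $\mu\sim ne^{-s}$ and variance at most $\mu+O(\mu^2s/n)$. By Chebyshev's inequality,
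\begin{equation}\label{eq:isolated}
\PROB\big(ne^{-s}/2\le|X|\le2ne^{-s}\big)=1-O(\log^{-2}n).
\end{equation}

\subsection{The exploration process}

Fix $J$ and a non-empty starting set $R(0)$. For $s\le|J|$, let $R(s)$ be the set reached from $R(0)$ during the first $s$ time units of $J$. We call this the \emph{forward exploration}. The \emph{backward exploration} is its time reversal.

Reveal the outer edges, and then the edges of $G_J$ in increasing order. Each pair that is not yet an edge appears at the same rate, which lies between $1/n$ and $1/(n-T)$. Suppose that $|R|=j$ and that the revealed graph has maximum degree at most $D$. Then at most $D\min(j,n-j)$ pairs between $R$ and its complement are already edges. So $R$ grows at rate
\[
(1+O(\log n/n))\lambda_j,\qquad\text{where }\lambda_j=j(n-j)/n.
\]
Let $Z$ be the birth process with rates $\lambda_j$ started from $|R(0)|$, with $Z(s)=Z(0)$ for $s<0$. Its holding times are $E_j/\lambda_j$, where the $E_j$ are independent standard exponentials. Since $|J|\log n/n\to0$, a time change couples the two processes so that, on $\cE$,
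\begin{equation}\label{eq:coupling}
Z(s-1)\le|R(s)|\le Z(s+1)\qquad\text{for all }0\le s\le|J|.
\end{equation}

The edge through which $R$ grows is uniform among the available pairs. Let $X$ be a set determined by the outer edges. As long as $|R|\le n/2$ and the revealed degrees are at most $D$, counting available pairs gives
\begin{equation}\label{eq:hit}
\frac{|X\setminus R|-D}{n}\le\PROB(\text{the new vertex lies in }X\mid\text{the past})\le\frac{3|X|}{n}.
\end{equation}
On $\cE$, this allows us to compare the number of visits to $X$ with binomial variables.

\begin{lemma}\label{lem:explore}
Let $0\le s\le|J|$. If $|R(0)|=1$, then
\begin{compactenum}[(i)]
\item $\PROB(|R(s)|\le j)=O\big(e^{-s}jn/(n-j)\big)$ for $1\le j\le n-2$;
\item $\PROB(v\notin R(s))=O(ne^{-s}\log n)$ for every vertex $v$;
\item $\PROB(|R(s)|>30e^s\log n)=O(n^{-10})$.
\end{compactenum}
If $|R(0)|=4$, then
\begin{equation}\label{eq:flood}
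\PROB(R(s)=V)\le16\exp(-ne^{-s/2}/7)+n^{-99}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:depth} and \eqref{eq:coupling}, it suffices to study $Z$. Let $S_j=\sum_{i=2}^jE_i/\lambda_i$. Since $\lambda_i-\lambda_1=(i-1)(n-1-i)/n$, for $j\le n-2$ we have
\[
\PROB(Z(s)\le j)=\PROB(E_1>\lambda_1(s-S_j))\le e^{-\lambda_1s}\prod_{i=2}^j\frac{\lambda_i}{\lambda_i-\lambda_1}=e^{-\lambda_1s}\,\frac{j(n-2)}{n-1-j}.
\]
As $\lambda_1=1-1/n$, this gives (i). Next, $\lambda_{n-1}=\lambda_1$ and $\PROB(E_1+E_{n-1}>x)=(1+x)e^{-x}$ for $x\ge0$. The same computation therefore gives $\PROB(Z(s)\le n-1)=O((1+s)n^2e^{-s})$. Summing over $j$, we get $\EXP[n-Z(s)]=O(n^2e^{-s}\log n)$, and (ii) follows by symmetry of the vertices. Since $\lambda_j\le j$, the variable $Z(s)$ is dominated by a Yule process at time $s$, which is geometric with mean $e^s$. This gives (iii).

For \eqref{eq:flood}, let $r=\lfloor(n-1)/2\rfloor$. We have $\lambda_j\le\min(j,n-j)$. So if $Z(s+1)=n$, one of the sums $\sum_{j=4}^rE_j/j$ and $\sum_{j=4}^rE_{n-j}/j$ is at most $(s+1)/2$. Each is distributed as the fourth largest of $r$ standard exponentials. With $q=e^{-(s+1)/2}$, the probability is thus at most $2\PROB(\Bin(r,q)\le3)\le16\,\EXP\, 2^{-\Bin(r,q)}\le16e^{-rq/2}$.
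\end{proof}

By Lemma~\ref{lem:explore}~(ii),
\begin{equation}\label{eq:missing}
\EXP\,\#\{(u,v):u\text{ does not reach }v\text{ in }G_T\}=O(n^3e^{-T}\log n).
\end{equation}

\subsection{Indispensable edges: Proof of part (i) of Theorem~\ref{thm:size}}

Fix distinct vertices $x,y$ and a time $t\in[0,T]$. We show that with high probability, uniformly in $t$, there are vertices $u,v$ such that
\begin{equation}\label{eq:witness}
u\text{ reaches }x\text{ before }t,\qquad y\text{ reaches }v\text{ after }t,\qquad u\text{ does not reach }v
\end{equation}
in $G_T$. This suffices. Indeed, given $U_{xy}=t$, the graph $G_T-xy$ is distributed as $G_T$ conditioned on an event of probability $1-o(1)$. If it satisfies \eqref{eq:witness}, then every spanner contains $xy$. Hence the expected number of edges omitted by some spanner is $o(nT)$, whereas $|E(G_T)|\sim nT/2$ with high probability.

Let $\eta=\log\log\log n$, $s=\max(0,t/2-\eta)$ and $s'=\max(0,(T-t)/2-\eta)$. Let $X$ and $Y$ be the sets of isolated vertices of $G_{[0,s]}$ and $G_{[T-s',T]}$. Since $s,s'\le s_*$, we may assume that their sizes are as in \eqref{eq:isolated}.

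With high probability, there is an increasing path $P_1$ in $G_{[s,t]}$ from some $u\in X$ to $x$. If $s=0$, take $u=x$. Otherwise $t-s=s+2\eta$, and by Lemma~\ref{lem:explore}~(i) the backward exploration from $x$ finds more than $e^{s+\eta}$ vertices with probability $1-O(e^{-\eta})$. By \eqref{eq:hit}, until it meets $X$, each of these steps does so with probability at least $e^{-s}/3$. This proves the claim. In the same way, there is an increasing path $P_2$ in $G_{[t,T-s']}$ from $y$ to some $v\in Y$.

Let $J=[s,T-s']$, so that $|J|\le T/2+2\eta$ and
\[
\zeta:=e^{|J|}/n\le e^{2\eta}\log^{-5/2}n.
\]
Condition on the outer edges for $J$. By \eqref{eq:depth}, we need only count paths of length at most $D$. By \eqref{eq:paths}, the expected number of choices for $P_1$ is $O(1+e^{t-2s})=O(e^{2\eta})$, and likewise for $P_2$.

If $P_1$ and $P_2$ meet, then either $y$ reaches $x$ in $G_J$, or a non-trivial increasing path in $G_J$, edge-disjoint from $P_1$, leads from $y$ to a vertex of $P_1$. This has probability $O(e^{2\eta}D\zeta)=o(1)$. Suppose that they are disjoint and that $u$ reaches $v$. As $u\in X$ and $v\in Y$, the path from $u$ to $v$ lies in $G_J$. It contains an increasing path $Q$ from $P_1$ to $P_2$ that is edge-disjoint from both. The expected number of such triples $(P_1,P_2,Q)$ is $O(e^{4\eta}D^2\zeta)=o(1)$. This proves \eqref{eq:witness}. \qed

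\section{Bottlenecks in sparse temporal graphs}\label{sec:bottleneck}

In this section $D$ is arbitrary. Let $H$ be as in Theorem~\ref{thm:bottleneck}, with vertex set $V$. We may assume that $k\le n-2$, since otherwise $W=V$ is a small enough bottleneck.

\subsection{Two forests}

An \emph{in-forest} is a rooted spanning forest in which the path from each vertex to its root is increasing. An \emph{out-forest} is the time reversal of an in-forest. If every vertex is reached from a set $S$, then there is an out-forest with root set $S$: for each vertex outside $S$, keep the edge through which it is first reached.

The next proof cuts the schedule after about $n$ calls and examines a tree component. This is a classical device in gossip theory; see \cite{Bum81,KS80,CGP98}.

\begin{lemma}\label{lem:forests}
There are a time $t$ that is not a label, an in-forest $F^-\subseteq H$ with labels below $t$, and an out-forest $F^+\subseteq H$ with labels above $t$, such that both forests have $O(k)$ roots and only $O(k)$ edges of $H$ lie in neither forest.
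\end{lemma}

\begin{proof}
In a temporal tree on $s$ vertices, some vertex reaches at most $1+\log_2s$ vertices. To see this, delete the last edge and apply induction to the smaller component. Restoring the edge lets the chosen vertex reach at most one more vertex.

All but at most $k$ vertices of $H$ reach every vertex. In particular, $H$ has at least $n-1$ edges. Let $t$ separate the first $n-k-1$ edges from the rest. These first edges form a graph on $V$ with at least $k+1$ tree components, so one such component consists of vertices that reach every vertex in $H$. One of its vertices reaches at most $k+1$ vertices before $t$. Hence the edges after $t$ contain an out-forest $F^+$ with at least $n-k-1$ edges.

Symmetrically, the edges preceding the last $n-k-1$ contain an in-forest with at least $n-k-1$ edges. At most $3k+2$ of them come after $t$. Deleting these leaves an in-forest $F^-$ with at least $n-4k-3$ edges. The lemma follows because $H$ has at most $2n+k$ edges.
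\end{proof}

The edges in neither forest are called \emph{extra}.

\subsection{Covers by rectangles}

Let $\Omega$ be a non-empty finite set and $\mathcal X$ a finite set of Boolean variables. A \emph{box} in $\Omega\times\{0,1\}^{\mathcal X}$ is specified by a subset of $\Omega$ and by prescribed values of some variables, which the box is said to \emph{use}. The \emph{deficiency} $\delta(\cS)$ of a family of boxes is $|\cS|$ minus the number of variables used by its members. A cover is \emph{irredundant} if no proper subfamily is a cover.

When $|\Omega|=1$, the next lemma is a known property of minimally unsatisfiable formulas, which goes back to Tarsi's lemma; see \cite{AL86,KB00}. The usual proof applies, and we include it.

\begin{lemma}\label{lem:tarsi}
Let $\cR$ be an irredundant cover of $\Omega\times\{0,1\}^{\mathcal X}$ by boxes. Restrict $\Omega$ to a non-empty subset, and fix the values of all but $j$ variables. The resulting set is covered by at most $\delta(\cR)+j$ members of $\cR$.
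\end{lemma}

\begin{proof}
We first show that $\delta(\cS)<\delta(\cR)$ for every proper subfamily $\cS$. Otherwise, some proper subfamily $\cS$ maximises the deficiency among all subfamilies. Then any $i$ boxes outside $\cS$ use at least $i$ variables not used by $\cS$. By Hall's theorem, we can assign to the boxes outside $\cS$ distinct variables that they use and $\cS$ does not. Take a point not covered by $\cS$, and reset each assigned variable so as to violate its box. The new point is not covered by $\cR$, a contradiction.

It follows that restricting $\Omega$ and passing to an irredundant subcover does not increase the deficiency. We claim the same for fixing a variable $x$. This is clear if $x$ is unused. If $x$ is used, then both of its values are prescribed by some boxes, since otherwise the boxes not using $x$ would already form a cover. So an irredundant subcover of the half on which $x$ is fixed is a proper subfamily, and its deficiency is smaller by at least one. Forgetting $x$ raises the deficiency by at most one, which proves the claim. After all restrictions, we have a cover of deficiency at most $\delta(\cR)$ that uses at most $j$ variables.
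\end{proof}

A \emph{hierarchy} on $V$ is a rooted forest with leaf set $V$ in which every non-leaf has exactly two children. We identify a node with the set of leaves below it, and call the roots \emph{blocks}. Given hierarchies $\cA$ and $\cB$, a \emph{rectangle} is a set $A\times B$, where $A$ is a node or a union of blocks of $\cA$, and $B$ is a node or a union of blocks of $\cB$.

\begin{lemma}\label{lem:rectangles}
Let $\cA$ and $\cB$ have at most $K$ blocks each and height at most $D$. Let $\cR$ be an irredundant cover of $V\times V$ by rectangles, all but at most $K$ of which are designated as \emph{ordinary}. Suppose that both sides of every ordinary rectangle are nodes, and that no two ordinary rectangles have the same first side or the same second side. Then $|\cR|\le K+8K(4D+1)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of pairs consisting of a block of $\cA$ and a block of $\cB$. For each non-leaf node of either hierarchy, introduce a variable that points to one of its children. Following the pointers down from the two chosen blocks maps $\Omega\times\{0,1\}^{\mathcal X}$ onto $V\times V$. The preimage of a rectangle is a box. A side that is a node uses its proper ancestors, and a union of blocks uses no variable.

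Suppose that $\cR$ uses $\alpha$ variables of $\cA$ and $\beta$ variables of $\cB$, and has $N$ ordinary members. Each side of an ordinary rectangle is a block or a child of a used node. Thus $N\le K+2\alpha$ and $N\le K+2\beta$, and so
\[
\delta(\cR)\le K+N-\alpha-\beta\le2K.
\]
Let $X,Y\subseteq V$ be non-empty. Restrict $\Omega$ to pairs of blocks meeting $X$ and $Y$, respectively. In $\cA$, leave free the variables both of whose children meet $X$; there are fewer than $|X|$ of them. Fix each other variable, pointing it to a child that meets $X$ if there is one. Do the same in $\cB$ with $Y$. The image of the restricted set is exactly $X\times Y$. By Lemma~\ref{lem:tarsi},
\begin{equation}\label{eq:cheap}
X\times Y\text{ is covered by at most }2K+|X|+|Y|\text{ members of }\cR.
\end{equation}

We now find sets $X,Y$ that are expensive to cover. Every ordinary rectangle has a \emph{private point} $(u,v)$, lying in no other member of $\cR$; fix one. At most $2D$ other ordinary rectangles contain $u$ in their first side or $v$ in their second side. The graph of these conflicts has average degree at most $4D$, so it has an independent set of size $j\ge N/(4D+1)$. We obtain rectangles $R_i=A^i\times B^i$ with private points $(u_i,v_i)$, $i\in[j]$, such that
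\begin{equation}\label{eq:indep}
u_i\notin A^{i'}\quad\text{and}\quad v_i\notin B^{i'}\qquad\text{whenever }i\ne i'.
\end{equation}
For $I\subseteq[j]$, write $X_I=\{u_i:i\in I\}$ and $Y_I=\{v_i:i\in I\}$. We claim that every family $\cS\subseteq\cR$ covering $X_I\times Y_I$ has at least $3(|I|-2K)$ members.

We use induction on $|I|$, and may assume that $|I|>2K$. Then there is an $i\in I$ such that $u_i$ shares its block with another element of $X_I$, and $v_i$ shares its block with another element of $Y_I$. Take the lowest node of $\cA$ that contains $u_i$ and some other element $u_{i'}$ of $X_I$. Every first side that contains $u_i$ and another element of $X_I$ must contain $u_{i'}$.

Let $R'\in\cS$ cover $(u_i,v_{i'})$. By \eqref{eq:indep}, $R'$ is neither $R_i$ nor $R_{i'}$. So it misses the private point $(u_{i'},v_{i'})$, and its first side does not contain $u_{i'}$. Its first side therefore meets $X_I$ only in $u_i$. Symmetrically, there is $R''\in\cS$, different from $R_i$, whose second side meets $Y_I$ only in $v_i$. We have $R'\ne R''$, as the second side of $R'$ contains $v_{i'}$. Also $R_i\in\cS$, because $(u_i,v_i)$ is private. The three rectangles $R_i,R',R''$ all miss $X_{I\setminus\{i\}}\times Y_{I\setminus\{i\}}$, which completes the induction.

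Taking $I=[j]$ and comparing with \eqref{eq:cheap}, we get $3(j-2K)\le2K+2j$. Hence $j\le8K$ and $N\le8K(4D+1)$.
\end{proof}

\subsection{Finding the bottleneck: Proof of Theorem~\ref{thm:bottleneck}}\label{sec:proofbottleneck}

Take $t,F^-,F^+$ from Lemma~\ref{lem:forests}. Insert the edges of $F^-$ in increasing order. Each edge $e$ merges two components into a component $C_e$, and the sets $C_e$ together with the singletons form a hierarchy $\cA_0$.

The \emph{top} of a component is its vertex closest to the root in $F^-$; all vertices of the component reach it. In an in-forest, each edge $e$ joins the tops of the two components it merges, and one of its ends is the new top. Consequently, the edges along a branch of $\cA_0$ form a chain, and $\cA_0$ has height at most $D$. Moreover, let $a_w(s)$ be the set of vertices that reach $w$ in $F^-$ before time $s$. Then $a_w(s)=C_e$, where $e$ is the last edge of $F^-$ at $w$ before $s$, and $a_w(s)=\{w\}$ if there is no such edge. Write $a_w=a_w(t)$. If $w$ is a root of $F^-$, then $a_w$ is a root of $\cA_0$. Otherwise $a_w=C_e$ for the edge $e$ from $w$ to its parent, so these nodes are distinct.

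\emph{Mark} the roots of $\cA_0$. For every extra edge with label $s<t$ and each of its ends $z$, mark also $a_z(s)$ and all its ancestors. There are $O(kD)$ marked nodes. The marked leaves and the unmarked children of marked nodes partition $V$ into $O(kD)$ sets. Let $\cA$ be the part of $\cA_0$ that has these sets as blocks. Every unmarked node is a node of $\cA$, and every marked node is a union of blocks.

Suppose that $u\in A_w\setminus a_w$. An increasing path from $u$ to $w$ before $t$ then contains an extra edge. If it enters its first extra edge at $z$, and this edge has label $s$, then $u\in a_z(s)\subseteq A_w$. If it leaves its last extra edge at $z'$, and this edge has label $s'$, then $a_{z'}(s')\subseteq a_w$, so $a_w$ is marked. We conclude that $A_w=a_w$ if $a_w$ is unmarked, and that $A_w$ is a union of marked nodes otherwise. The second case occurs for $O(kD)$ vertices $w$.

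Define $\cB$ from $F^+$ in the same way. The rectangles $A_w\times B_w$, together with the rectangles $\{u\}\times\{v\}$ for the at most $k$ unreachable pairs, cover $V\times V$. Call $A_w\times B_w$ ordinary if the nodes associated with $w$ are unmarked on both sides. Lemma~\ref{lem:rectangles} applies to an irredundant subcover with $K=O(kD)$. The vertices $w$ whose rectangles remain form a bottleneck at time $t$, of size $O(kD^2)$. \qed

\subsection{Graphs with almost exactly $2n-4$ edges}

A set of vertices is \emph{collecting} in a temporal graph if every vertex reaches one of its members. It is \emph{spreading} if every vertex is reached from one of its members. We now show that, in the absence of small dense subgraphs, a bottleneck can be narrowed to four vertices.

\begin{prop}\label{prop:rigid}
Let $n$ be large and $0\le k\le\log_2n$. Let $H$ be temporally connected, with at most $2n-4+k$ edges and depth at most $D$. Then one of the following holds.
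\begin{compactenum}[(a)]
\item There are a time $t'$ and sets $X,Y$ of at most four vertices such that $X$ is collecting before $t'$ and $Y$ is spreading after $t'$. If $k=0$, then $X=Y$ is the vertex set of a four-cycle of $H$.
\item For some $z\ge1$, $H$ has a subgraph with $s$ edges and at most $s-z$ vertices, where $s\le18z+k$ and $s=O(D^2\log n)$.
\end{compactenum}
\end{prop}

\begin{proof}
Form an acyclic digraph with one node for each edge of $H$, and with a source $w^-$ and a sink $w^+$ for each vertex $w$. For each $w$, add a directed path, the \emph{line} of $w$, from $w^-$ through the edges at $w$ in increasing order to $w^+$. Temporal connectivity means that every source has a directed path to every sink.

Apply Section~\ref{sec:proofbottleneck} with $\lceil\log_2n\rceil$ in place of $k$. We get a time $t$, two forests with $O(\log n)$ extra edges, and a bottleneck $W$ of size $O(D^2\log n)$. For each $w\notin W$, delete the arc of its line that crosses time $t$. Every source still has a path to every sink. Keep deleting arcs as long as this remains true, discard isolated nodes, and call the result $\cN$. Every arc of $\cN$ lies on a path from a source to a sink.

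A node of $\cN$ is \emph{universal} if it has paths to all sinks, and \emph{informed} if it has paths from all sources. Suppose that an edge $ab$ is both. Then $\{a,b\}$ is collecting before its label and spreading after it. So $H$ has at least $2(n-2)+1$ edges, $k\ge1$, and (a) holds. From now on, no node is both universal and informed.

\emph{Entries and exits.} By minimality, a node with an arc to a universal node has no other outgoing arc. A universal node without such an arc is called an \emph{entry}; it necessarily has two outgoing arcs. The universal nodes thus form a forest directed towards the entries, with the $n$ sources as leaves and with in-degrees at most two. If there are $q_1$ entries, at least $n-q_1$ edges of $H$ are therefore universal. Define \emph{exits} symmetrically. If there are $q_2$ exits, at least $n-q_2$ edges are informed. Put $q=q_1+q_2$, and call the nodes that are neither universal nor informed \emph{inner}. Then
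\begin{equation}\label{eq:inner}
\text{the number of inner nodes is at most }q-4+k.
\end{equation}

We claim that $q=O(D^2\log n)$. The trees rooted at the entries are disjoint, and the tree of an entry later than $t$ contains an arc crossing $t$. So there are at most $|W|$ such entries. An entry earlier than $t$ is either an extra edge, or the edge of $F^-$ from some vertex $w$ to its parent. In the latter case its outgoing arc on the line of $w$ belongs to $\cN$. Hence either $w\in W$, or this arc leads to an extra edge at $w$. Thus $q_1\le2|W|+O(\log n)$, and the same holds for $q_2$.

\emph{The core.} Let $\cC$ be formed by the arcs whose head is not universal and whose tail is not informed. Its nodes are the entries, the exits and the inner nodes. In $\cC$, an entry has just two outgoing arcs, an exit has just two incoming arcs, and an inner node has arcs of both kinds. Every entry has a path in $\cC$ to every exit: it has a path to a sink in the tree of that exit, and this tree can only be entered at its root. So $\cC$ is connected and has minimum degree at least two. Say it has $s$ nodes and $s+z$ arcs, where $z\ge0$. By \eqref{eq:inner}, $s\le2q+k=O(D^2\log n)$.

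If $z=0$, then $\cC$ is a cycle on which entries and exits alternate. Each entry has paths to at most two exits, so $q_1=q_2\le2$. All entries precede all exits. Let $t'$ separate them, let $X$ be the set of ends of the entries, and let $Y$ be the set of ends of the exits. If $k=0$, then \eqref{eq:inner} forces $q_1=q_2=2$, with no inner nodes. The two arcs at each node of $\cC$ then lie on different lines, so the four edges form a closed trail in $H$. Since $H$ is simple, this is a four-cycle. Thus (a) holds.

If $z\ge1$, suppressing the nodes of degree two leaves a multigraph of minimum degree at least three, which has at most $3z$ edges. Each of these edges corresponds to a \emph{thread} of $\cC$. The entries and exits lie inside threads, and alternate along each thread. If some thread contains four of them, then an entry lies between two exits and an exit lies between two entries, so $q_1,q_2\le2$. Otherwise $q\le9z$. In either case, $s\le18z+k$. Finally, let the $s$ edges of $H$ that are nodes of $\cC$ span $v$ vertices. The line of a vertex lying on $d\ge1$ of these edges contributes at most $d-1$ arcs to $\cC$. Hence $s+z\le2s-v$, and (b) holds.
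\end{proof}

\section{Smallest spanners: the lower bound}\label{sec:lower}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:size}~(ii)]
Let $k=\lfloor\Lambda\log^{-10}n\rfloor$. In the given range, $\Lambda\ge\log^{15}n$ and $n^3e^{-T}\le\Lambda\log^{-15}n$. So $k\ge\log_2n$, and by \eqref{eq:missing}, with high probability at most $k$ ordered pairs are unreachable. If $G_T$ has a spanner with at most $2n+k$ edges, then on $\cE$, Theorem~\ref{thm:bottleneck} gives it a bottleneck of size $O(\Lambda\log^{-8}n)$, at some time in $[0,T]$. This is also a bottleneck of $G_T$. It is therefore enough to show that, with high probability, all bottlenecks of $G_T$ have size $\Omega(\Lambda\log^{-4}n)$.

For an integer $r\in[0,T]$, let $s=\min(r/2,s_*)$ and $s'=\min((T-r)/2,s_*)$. Let $X_r$ and $Y_r$ be the sets of isolated vertices of $G_{[0,s]}$ and $G_{[T-s',T]}$. With high probability, their sizes are as in \eqref{eq:isolated} for all $r$. As $s+s'\le T/2$, we then have
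\[
|X_r||Y_r|\ge\Lambda/4.
\]

We claim that, with high probability, for all $r$ and $w$, at most $2\log^2n$ vertices of $X_r$ reach $w$ in $G_T$ by time $r+1$. If $s=s_*$, this follows from $|X_r|\le2\log^2n$. Otherwise $s=r/2$, and all these vertices are found by the backward exploration from $w$ on $[s,\min(r+1,T)]$. By Lemma~\ref{lem:explore}~(iii), with probability $1-O(n^{-10})$ this exploration has at most $30e^{s+1}\log n=o(n)$ steps. By \eqref{eq:hit}, each step finds a vertex of $X_r$ with probability at most $6e^{-s}$. A binomial variable with mean $O(\log n)$ exceeds $\log^2n$ with superpolynomially small probability, so the claim follows by a union bound. Symmetrically, every $w$ reaches at most $2\log^2n$ vertices of $Y_r$ after time $r$.

Now let $W$ be a bottleneck at time $t$, and let $r=\lfloor t\rfloor$. Each rectangle $A_w\times B_w$ contains at most $4\log^4n$ pairs of $X_r\times Y_r$. At least $\Lambda/4-k$ of these pairs have to be covered. Hence $|W|=\Omega(\Lambda\log^{-4}n)$.
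\end{proof}

\section{Smallest spanners: the upper bound}\label{sec:upper}

\subsection{The general strategy}

We build a sparse subgraph that connects nearly all pairs.

\begin{prop}\label{prop:upper}
Let $2\log n+10\log\log n\le T\le4\log n$. With high probability, $G_T$ has a subgraph with at most $2n+O(\Lambda\log^8n)$ edges in which $u$ reaches $v$ for all but $O(\Lambda\log^8n)$ ordered pairs $(u,v)$.
\end{prop}

On $\cE$, each remaining pair that is reachable at a time $T'\le5\log n$ can be connected by adding at most $D$ edges. So, with high probability,
\begin{equation}\label{eq:later}
\spn(G_{T'})\le2n+n^2e^{-T/2}\log^{10}n\qquad\text{for all }T'\in[T,5\log n].
\end{equation}
This gives the upper bound in Theorem~\ref{thm:size}~(ii).

To prove the proposition, let $F^+$ be a tree of increasing paths from vertex $1$ that spans the vertices it reaches in $G_{[T/2,T]}$. Let $F^-$ be a tree of increasing paths to vertex $1$ that spans the vertices reaching it in $G_{[0,T/2]}$. These trees have fewer than $2n$ edges and connect all pairs in $V(F^-)\times V(F^+)$. In Section~\ref{sec:attach} we treat the pairs $(u,v)$ with $u\in V(F^-)$ or $v\in V(F^+)$, and in Section~\ref{sec:hubs} the other pairs. We assume $\cE$ when counting edges.

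\subsection{Attaching vertices to the trees}\label{sec:attach}

For $w\in V(F^+)$, let $t_w$ be the label of the edge to its parent, with $t_1=T/2$. For $u\in V$, call $(u,w)$ \emph{good} if $u$ reaches $w$ in $G_{t_w}$, and \emph{bad} otherwise.

By Lemma~\ref{lem:explore}~(ii), the expected number of bad pairs $(u,1)$ is $O(\Lambda\log n)$. If $(u,w)$ is bad and $w\ne1$, let $P$ be the path of $F^+$ from $1$ to $w$, and let $t=t_w$ be its last label. Then $u\notin V(P)$, and $u$ does not reach $w$ by time $t$ in the graph induced on $(V\setminus V(P))\cup\{w\}$. For a fixed path $P$ of length at most $D$, that graph is independent of the labels on $P$. It is a copy of our model on at least $n-D$ vertices, with time rescaled by $1-O(D/n)$. So the last event has probability $O(ne^{-t}\log n)$.

The expected number of increasing paths from $1$ in $G_{[T/2,T]}$ with last label in $[t,t+dt]$ is at most $\sum_{\ell\ge1}\frac{(t-T/2)^{\ell-1}}{(\ell-1)!}\,dt=e^{t-T/2}\,dt$. The expected number of bad pairs on $\cE$ is therefore
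\[
O(\Lambda\log n)+n\int_{T/2}^Te^{t-T/2}\,O(ne^{-t}\log n)\,dt=O(\Lambda\log^2n).
\]
With high probability, there are at most $\Lambda\log^3n$ of them.

Whenever $(u,w)$ is good and $u$ forms a bad pair with the parent of $w$, add an increasing path from $u$ to $w$ in $G_{t_w}$. Each bad pair accounts for at most $D$ paths, so we add $O(\Lambda\log^5n)$ edges. Now every good pair $(u,w)$ is connected. This is clear if $u\in V(F^-)$. Otherwise $(u,1)$ is bad, so we have added a path from $u$ to $w$ or to one of its ancestors, and we can continue along $F^+$.

Together with the time-reversed construction, this connects all but $2\Lambda\log^3n$ of the pairs $(u,v)$ with $u\in V(F^-)$ or $v\in V(F^+)$.

\subsection{Random hubs}\label{sec:hubs}

Call a vertex \emph{$i$-fast} if it reaches at least $a$ vertices by time $i+\log a$, for all integers $1\le a\le n/4$ with $i+\log a\le T$. A vertex that is not $i$-fast reaches at most $2^{\ell+1}$ vertices by time $i+\log2^\ell\le T$, for some $2^\ell\le n/4$. By Lemma~\ref{lem:explore}~(i), this has probability $O(e^{-i}\log n)$.

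Let $i_0=T/2-\log n+2$. Partition $V\setminus V(F^-)$ into classes $S_i$, according to the least $i\in\{i_0,i_0+1,\dots\}$ for which the vertex is $i$-fast. There are $O(\log n)$ classes, since all vertices are $T$-fast. We have $\EXP|S_i|=O(ne^{-i}\log n)$; for $i=i_0$ this holds because $\EXP|V\setminus V(F^-)|=O(\Lambda\log n)$. Partition $V\setminus V(F^+)$ into classes $S'_j$ by the time-reversed definition. By Markov's inequality, with high probability,
\[
|S_i|\le ne^{-i}\log^3n\quad\text{and}\quad|S'_j|\le ne^{-j}\log^3n\qquad\text{for all }i,j.
\]

If $i+j\ge T/2$, then $|S_i\times S'_j|\le\Lambda\log^6n$. We leave these pairs unconnected; there are $O(\Lambda\log^8n)$ of them in total. If $i+j<T/2$, set
\[
t=T/2+i-j,\qquad a=\lfloor e^{T/2-j}\rfloor,\qquad b=\lfloor e^{T/2-i}\rfloor.
\]
Then $0<t<T$, $\log^5n\le a,b\le n/4$, and $ab/n\ge\frac14\log^5n$. Every $u\in S_i$ reaches $a$ vertices by time $t$. Let $X_u$ consist of the first $a$ of them. Similarly, for $v\in S'_j$, let $Y_v$ consist of the first $b$ vertices found by the backward exploration from $v$ on $[t,T]$.

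We claim that, with high probability, for all such $i,j,u,v$,
\begin{equation}\label{eq:overlap}
|X_u\cap Y_v|\ge ab/(8n).
\end{equation}
Fix $i,j$ and any two vertices $u,v$. Condition on $G_{[0,t]}$, and suppose that $u$ reaches at least $a$ vertices in it, so that $X_u$ is defined. While the backward exploration from $v$ has found fewer than $b$ vertices, of which fewer than $ab/(8n)$ lie in $X_u$, its next vertex lies in $X_u$ with probability at least $a/(2n)$, by \eqref{eq:hit}. By Chernoff's bound, the probability that $\cE$ holds, the exploration finds $b$ vertices, and \eqref{eq:overlap} fails is $e^{-\Omega(\log^5n)}$. A union bound proves the claim.

Now fix the graph and the indices $i,j$. Make each vertex a \emph{hub} independently with probability $\rho=n\log^2n/(ab)\le1$. By \eqref{eq:overlap}, with high probability every set $X_u\cap Y_v$ contains a hub. Join each $u\in S_i$ to each hub in $X_u$ by an increasing path before $t$, and each hub in $Y_v$ to $v\in S'_j$ by an increasing path after $t$. The expected number of paths is
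\[
\rho\,(a|S_i|+b|S'_j|)=O(\Lambda\log^5n).
\]
Hence some choice of hubs connects all of $S_i\times S'_j$ with $O(\Lambda\log^6n)$ edges. Summing over $i$ and $j$ completes the proof of Proposition~\ref{prop:upper}. \qed

\subsection{The connectivity time: Proof of part (iii) of Theorem~\ref{thm:size}}

Let $T_-=3\log n-5\log\log n$ and $T_+=3\log n+2\log\log n$. By \eqref{eq:missing}, $\tau\le T_+$ with high probability. By \eqref{eq:isolated}, with high probability we can choose distinct vertices $u$ and $v$ that are isolated in $G_{[0,s_*]}$ and $G_{[T_--s_*,T_-]}$, respectively. The interval between these two has length $\log n-\log\log n$. By \eqref{eq:paths}, $u$ reaches $v$ in $G_{T_-}$ with conditional probability at most $2/\log n$. Thus $\tau>T_-$ with high probability.

The upper bound now follows from \eqref{eq:later} with $T=T_-$. Every spanner of $G_\tau$ is a spanner of $G_{T_+}$, so the lower bound follows from part (ii) with $T=T_+$. \qed

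\section{Optimal spanners}\label{sec:optimal}

In this section we prove Theorem~\ref{thm:optimal}. Put $N=\log n$ if $k=0$, and $N=n$ if $k\ge1$. In both cases the assertion is that $\tau_k=4\log n-4\log\log N+O_p(1)$.

\subsection{The lower bound}

Let $T=4\log n-4\log\log N-16$. If $\tau_k\le T$ and $\cE$ holds, then Proposition~\ref{prop:rigid} applies to a subgraph of $G_T$. We show that each of its outcomes has probability $o(1)$.

In case (b), after increasing $z$ if necessary, $G_T$ has a subgraph with $s$ edges and exactly $s-z$ vertices, where $z\ge1$ and $s\le\min(18z+k,\log^4n)$. Since $k\le\log n/(30\log\log n)$, the expected number of these is at most
\[
n^{s-z}s^{2s}(T/n)^s\le n^{-z}(\log n)^{10s}\le n^{1/3}\big(n^{-1}\log^{180}n\big)^z.
\]
The sum over $s$ and $z$ tends to zero.

In case (a), by comparing $t'$ with $T/2$, we find a set of four vertices that is collecting in $G_{[0,T/2]}$ or spreading in $G_{[T/2,T]}$. We have $ne^{-T/4}=e^4\log N>49\log N$. By \eqref{eq:flood}, a given set has this property with probability $O(N^{-7})$. If $k\ge1$, a union bound over at most $n^4$ sets finishes the proof. If $k=0$, the set also spans a four-cycle. Being collecting or spreading does not depend on the pairs inside the set, and the expected number of four-cycles is at most $T^4$. The probability is therefore $O(T^4\log^{-7}n)=o(1)$.

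Hence $\tau_k>T$ with high probability.

\subsection{Small spreading sets}

The upper bound needs an estimate in the opposite direction to \eqref{eq:flood}, valid for a typical realisation of the graph.

\begin{lemma}\label{lem:spread}
Let $M\ge1$, and let $m$ be an integer with $M=o(m)$ and $m\le\log n$. If $|J|=2\log(n/M)+O(1)$, then with high probability at least a fraction $e^{-m}$ of all $m$-subsets of $V$ are spreading in $G_J$.
\end{lemma}

\begin{proof}
Let $R_v$ be the set of vertices that reach $v$ in $G_J$. A set is spreading if and only if it meets every $R_v$. The function $f(x)=-\log(1-e^{-x})$ is decreasing and integrable on $(0,\infty)$. For a uniformly random pair $P$ of vertices, define
\[
\Phi=\sum_{v:\,P\cap R_v=\emptyset}f(M|R_v|/n).
\]
We claim that $\EXP\Phi=O(M)$. By Lemma~\ref{lem:explore}~(i), $\PROB(|R_v|\le j)=O(jM^2/n^2)$ for $j\le n/2$. Summation by parts shows that the vertices with $|R_v|\le n/2$ contribute
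\[
O(M^2/n)\sum_{j\ge1}f(Mj/n)=O(M).
\]
Write $\xi=n-|R_v|$. Given the graph, $P$ misses $R_v$ with probability at most $(\xi/n)^2$, and only if $\xi\ge2$. The same lemma gives $\PROB(\xi\ge i)=O(M^2/i)$ for $i\ge2$, so $\EXP[\xi^2\mathbf 1_{\{\xi\ge2\}}]=O(M^2n)$. The vertices with $|R_v|>n/2$ thus contribute $O(M^2f(M/2))=O(1)$. This proves the claim.

By Markov's inequality, with high probability the graph is such that $\Phi\le m/2$ for at least half of the pairs $P$. Fix such a graph. Form a set $S$ by adding to $P$ each vertex independently with probability $M/n$. Given $P$, the events $S\cap R_v\ne\emptyset$ are increasing, so they are positively correlated by Harris's inequality. Hence $S$ is spreading with conditional probability at least $e^{-\Phi}$. Since $M=o(m)$,
\[
\PROB(S\text{ is spreading and }|S|\le m)\ge\tfrac12e^{-m/2}-\frac{M^{m-1}}{(m-1)!}\ge e^{-m}.
\]
Given $|S|\le m$, a uniformly random extension of $S$ to an $m$-set is uniform among all $m$-sets, by symmetry. The lemma follows.
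\end{proof}

\subsection{The construction}

By monotonicity, it suffices to treat $k\in\{0,1\}$. Let $1\le M=o(\log N)$ be arbitrary, and put $T=4\log(n/M)$. We show that $\tau_k\le T$ with high probability, which gives the required tightness. Let $m=\lceil\sqrt{M\log N}\rceil$, so that $M=o(m)$ and $e^m=N^{o(1)}$. Split $[0,T]$ into
\[
J^-=[0,T/2-2],\qquad J^0=(T/2-2,T/2+2),\qquad J^+=[T/2+2,T],
\]
and split $J^0$ into consecutive unit intervals $I_1,\dots,I_4$. Outer edges are taken with respect to $J^0$.

A \emph{gadget} is a labelled tree whose vertex set is the disjoint union of four vertices $a,b,c,d$ and two $m$-sets $X,Y$, and which consists of
\begin{compactitem}
\item a tree on $X\cup\{b\}$ with labels in $I_1$, in which every vertex reaches $b$;
\item edges $ab$ and $cd$ with labels in $I_2$, and an edge $bc$ with label in $I_3$;
\item a tree on $Y\cup\{b\}$ with labels in $I_4$, in which $b$ reaches every vertex.
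\end{compactitem}

For $k=1$, a gadget is \emph{successful} if it is contained in $G_T$, $X$ is collecting in $G_{J^-}$, and $Y$ is spreading in $G_{J^+}$. Then there are an in-forest before $I_2$ and an out-forest after $I_3$, both with roots $a,b$. Together with $ab$, they form a temporally connected graph with $2n-3$ edges.

For $k=0$, we replace the condition on $Y$ by the requirement that $ad\in G_{J^+}$ and that $Y$ is spreading in $G_{J^+}-\{a,d\}$. Take an in-forest before $I_2$ with roots $a,b,c,d$, the edges $ab,cd,bc,ad$, and an out-forest after $I_3$ on $V\setminus\{a,d\}$ with roots $b,c$. Every vertex reaches $b$ and $c$ by time $U_{bc}$, and reaches $a$ and $d$ by time $U_{ad}$. So this graph is temporally connected, and it has $2n-4$ edges. It is a variant of the classical four-cycle schedule \cite{BS72}, also used in \cite{CRRZ}, in which the last edge of the cycle may come much later than the others.

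It remains to find a successful gadget.

\emph{Many disjoint gadgets.} Independently of the outer edges, place a Poisson process of rate $1/n$ on $J^0$ on each pair of vertices, and call the resulting multigraph $\Gamma$. We have $e^{-4/n}/n\le1/(n-T+4)$. So we can sample $G_{J^0}$ in such a way that it contains, with the same label, every pair that has exactly one point in $\Gamma$ and is not an outer edge.

We search for gadgets in $\Gamma$ in $\lfloor n/(4m+8)\rfloor$ trials, each using only vertices that have not been found before. A trial picks $b$ and explores backwards from it in $I_1$ until it has found $m$ further vertices. It then looks for $a$, $c$ and $d$ in turn, and finally explores forwards from $b$ in $I_4$ until it has found $m$ more. At least $n/2$ vertices are always unused, and each stage inspects previously unexamined parts of the Poisson processes. The two explorations dominate Yule processes of rate $1/2$. So each trial produces a gadget with conditional probability at least $(1-e^{-1/2})^{2m+3}=N^{-o(1)}$. The expected number of pairs with two or more points is $O(1)$. Hence, with high probability, $\Gamma$ contains
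\[
g=\lceil n/\sqrt N\rceil
\]
vertex-disjoint gadgets that use no such pair.

\emph{The outer edges.} With high probability, the outer edges have maximum degree at most $D$. By Lemma~\ref{lem:spread}, we may also assume that at least a fraction $e^{-m}$ of the $m$-sets are collecting in $G_{J^-}$, and at least the same fraction are spreading in $G_{J^+}$. Call an edge $ad$ of $G_{J^+}$ \emph{useful} if the conclusion of Lemma~\ref{lem:spread} holds in $G_{J^+}-\{a,d\}$. This graph is independent of $U_{ad}$, and the lemma applies to it with $n-2$ in place of $n$. The graph $G_{J^+}$ has $(1+o(1))n\log n$ edges with high probability. By Markov's inequality, we may thus assume that at least $\frac12n\log n$ of them are useful.

\emph{Placing the gadgets.} Fix such outer edges. Apply a uniformly random permutation to the vertices of $\Gamma$, which does not change its law, and reveal the positions of the $g$ gadgets one at a time. At most $(2m+4)g=nN^{-1/2+o(1)}$ vertices are ever occupied.

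Condition on the earlier gadgets and on the positions of $a$ and $d$. The pair $(X,Y)$ is then within total variation distance $N^{-1/2+o(1)}$ of a pair of independent uniform $m$-subsets, whether these are drawn from $V$ or from $V\setminus\{a,d\}$. Every edge of the gadget has an end outside $\{a,d\}$, so the probability that one of them lands on an outer edge is $O(mD/n)$. Hence, provided that $ad$ is useful in the case $k=0$, the gadget is successful with conditional probability at least
\[
e^{-2m}-N^{-1/2+o(1)}-O(mD/n)=N^{-o(1)}.
\]
If $k=0$, only $O(Dmg)=o(n\log n)$ useful edges touch occupied vertices, so $ad$ lands on a useful edge with probability at least $\log n/(2n)$.

In both cases, each gadget is therefore successful with probability at least $N^{1-o(1)}/n$, given the earlier ones. The probability that none is successful is at most
\[
\exp\big(-gN^{1-o(1)}/n\big)=\exp\big(-N^{1/2-o(1)}\big)\to0.
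\]
This completes the proof of Theorem~\ref{thm:optimal}. \qed

\end{document}
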